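\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\def\aa{\mathbf{a}}
\def\bb{\mathbf{b}}
\def\dd{\mathbf{d}}
\def\ee{\mathbf{e}}
\def\gg{\mathbf{g}}
\def\hh{\mathbf{h}}
\def\ZZ{\mathbb{Z}}
\def\sgn{\operatorname{sgn}}

\begin{document}

\title[Tran's Formula for Quantum F-polynomials]
{A Short Proof of Tran's Formula for Quantum F-polynomials in Classical Types}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In ``Quantum $F$-polynomials in Classical Types,'' Tran computed the $F$-polynomials and quantum $F$-polynomials of types $\mathrm{A}_n$, $\mathrm{B}_n$, $\mathrm{C}_n$, $\mathrm{D}_n$ for every acyclic initial exchange matrix. We obtain both formulas, in all four types, from one elementary induction. We write each coefficient as a product determined by the Euler form, and we check directly that this product is compatible with mutation at a sink. The check depends on the fact that no coordinate of a classical root exceeds $2$. No quiver representations, foldings or polygon models are used.
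\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A cluster algebra, in the sense of Fomin and Zelevinsky \cite{ca1}, is generated by \emph{cluster variables}, which are produced from an initial seed by repeated \emph{mutation}. Berenstein and Zelevinsky \cite{quantum} deformed this construction to obtain \emph{quantum cluster algebras}. The Laurent expansion of a cluster variable is encoded by its $\gg$-vector and its $F$-polynomial \cite{coefficients}, and in the quantum setting by its $\gg$-vector and its \emph{quantum $F$-polynomial} \cite{tran1}.

For an acyclic initial matrix of classical type, Tran gave closed formulas for the $F$-polynomials \cite[Theorem 4.2]{tran2} and, as her main result, for the quantum $F$-polynomials \cite[Theorem 6.1]{tran2}. Her proof starts from type $\mathrm{A}_n$, which was treated in \cite{tran1}. It finds the $F$-polynomials of type $\mathrm{D}_n$ from the quiver Grassmannian formula of \cite{qps2}, and those of types $\mathrm{B}_n$ and $\mathrm{C}_n$ by folding. It then quantizes them one type at a time, using mutation sequences in polygons and expansions of products of quantum $F$-polynomials.

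Other descriptions have appeared since. There are formulas for $F$-polynomials in terms of weighted paths \cite{yang} and, in type $\mathrm{D}_n$, mixed dimer configurations \cite{mw}; the latter is deduced from Tran's. Quantum cluster algebras from orbifolds are treated in \cite{huang}. Quantum cluster variables of acyclic seeds are expressed through quiver Grassmannians in \cite{rupel1, qin, rupel2}; see also \cite{sxx}. The work closest to ours is Rupel's \cite{rupel1}. He shows that a generating function for the subrepresentations of a valued quiver representation over a finite field is compatible with reflection functors, and concludes that in finite type these functions are the non-initial quantum cluster variables. The shortest earlier route to Tran's theorem that we know is to prove Rupel's theorem, construct the indecomposable valued representations in each type, and count their subrepresentations.

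Here we prove both of Tran's formulas (Theorem \ref{thm:main}) directly from the definition of quantum mutation. Induction along reflections at sinks is due to Bernstein, Gelfand and Ponomarev \cite{bgp}. Its use for quantum cluster variables, and the role of the Euler form, are taken from \cite{rupel1}, and the subgraph $S$ below is Tran's. What we add is a description of the coefficients that is the same in all types (Definition \ref{def:blocks}). With it, the inductive step becomes a short calculation with integers (Lemma \ref{lemma:sink}), which replaces the representations, the reflection functors and the counting. The types are distinguished only at the end, to put the answer in Tran's notation. Beyond standard facts on root systems, we quote only the results needed to define and label the polynomials. The proof also yields the $\gg$-vectors, first found in \cite{yangzel}, and corrects a boundary case of \cite[Theorem 4.2]{tran2} (Remark \ref{rem:typeB}).

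\section{Quantum Cluster Algebras} \label{section:quantum}

The material of this section is from \cite[Sections 3 and 4]{quantum}. We write $[x]_+ = \max(x,0)$ and $[1,n] = \{1, \ldots, n\}$. Standard basis vectors are denoted by $\ee_i$, and vectors are compared coordinatewise.

A \emph{quantum seed} $(M, \tilde{B})$ consists of an $m \times n$ integer matrix $\tilde{B} = (b_{ij})$, with columns $\bb^1, \ldots, \bb^n$, and a toric frame $M$. The elements $M(\hh)$, $\hh \in \ZZ^m$, of the ambient skew-field are linearly independent over $\ZZ[q^{\pm 1/2}]$ and satisfy
\begin{equation} \label{eq:frame}
M(\hh)M(\hh') = q^{\Lambda(\hh,\hh')/2}M(\hh + \hh'), \qquad \tilde{B}^{T}\Lambda = (D \,|\, 0).
\end{equation}
Here $\Lambda$ is a skew-symmetric integer matrix, and $D$ is diagonal with positive integer entries $D_1, \ldots, D_n$. The top $n$ rows of $\tilde{B}$ form its \emph{principal part}.

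\begin{definition}
Let $k \in [1,n]$. The \emph{mutation} $(M', \tilde{B}') = \mu_k(M, \tilde{B})$ has $b'_{ij} = -b_{ij}$ if $k \in \{i,j\}$, and $b'_{ij} = b_{ij} + \sgn(b_{ik})[b_{ik}b_{kj}]_+$ otherwise. Let $E$ be the linear involution of $\ZZ^m$ with $E\ee_k = -\ee_k + \sum_i [b_{ik}]_+\ee_i$ and $E\ee_i = \ee_i$ for $i \neq k$. The frame $M'$ is determined by
\begin{equation} \label{eq:mut}
M'(\hh) = \sum_{t \geq 0} \binom{h_k}{t}_{\!k} M(E\hh - t\bb^k) \qquad (h_k \geq 0),
\end{equation}
where $\binom{r}{t}_k$ is the coefficient of $z^t$ in $\prod_{p=0}^{r-1}(1 + q^{(r-1-2p)D_k/2}z)$.
\end{definition}

Mutation gives a quantum seed with the same $D$, and it is involutive. Equation \eqref{eq:mut} is the rule of \cite{quantum} with the sign $\varepsilon = -1$. The same rule for $(M', \tilde{B}')$, with $\varepsilon = +1$, reads
\begin{equation} \label{eq:mut-back}
M(E\hh) = \sum_{t \geq 0} \binom{-h_k}{t}_{\!k} M'(\hh - t\bb^k) \qquad (h_k \leq 0).
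\end{equation}
The \emph{cluster variables} are the values at $\ee_1, \ldots, \ee_n$ of the frames that can be reached from $(M, \tilde{B})$ by mutations. They are linear combinations of the $M(\hh)$, and at $q^{1/2} = 1$ they become the cluster variables of the commutative cluster algebra with initial seed $((x_1, \ldots, x_m), \tilde{B})$.

\section{$F$-polynomials and $\gg$-vectors} \label{section:f-polys}

Fix an $n \times n$ integer matrix $B^0 = (b^0_{ij})$ with $DB^0$ skew-symmetric. Let $(M_0, \tilde{B}^0)$ be a quantum seed with \emph{principal coefficients}: $m = 2n$, and $\tilde{B}^0$ consists of $B^0$ above the identity matrix.

Put $\hat{y}_j = x_{n+j}\prod_{i \in [1,n]} x_i^{b^0_{ij}}$. By \cite{coefficients}, each commutative cluster variable has a unique expression
\begin{equation} \label{eq:def-F}
x = F^{cl}(\hat{y}_1, \ldots, \hat{y}_n)\, x_1^{g_1} \cdots x_n^{g_n}
\end{equation}
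in which $F^{cl} \in \ZZ[u_1, \ldots, u_n]$ is divisible by no $u_i$. This defines its \emph{$F$-polynomial} $F^{cl}$ and its \emph{$\gg$-vector} $\gg = (g_1, \ldots, g_n)$.

Let $Z_1, \ldots, Z_n$ satisfy $Z_iZ_j = q^{D_ib^0_{ij}}Z_jZ_i$, and set
\[
Z^{\aa} = q^{\frac{1}{2}\sum_{i<j} D_jb^0_{ji}a_ia_j} Z_1^{a_1} \cdots Z_n^{a_n}.
\]
The substitution $Z_j \mapsto M_0(\tilde{B}^0\ee_j)$ sends $Z^{\aa}$ to $M_0(\tilde{B}^0\aa)$. Let $X$ be a quantum cluster variable that specializes to $x$. Its \emph{quantum $F$-polynomial} \cite[Theorem 5.3]{tran1} is $F = \sum_{\aa} \lambda_{\aa}Z^{\aa}$, where the $\lambda_{\aa} \in \ZZ[q^{\pm 1/2}]$ are determined by
\begin{equation} \label{eq:def-qF}
X = \sum_{\aa} \lambda_{\aa}\, M_0(\tilde{B}^0\aa)\, M_0(\gg).
\end{equation}
Here $\gg$ is extended by zeros to a vector in $\ZZ^{2n}$.

\section{Quantum $F$-polynomials in Classical Types} \label{section:classical}

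Fix a Dynkin diagram of type $\mathrm{A}_n$, $\mathrm{B}_n$, $\mathrm{C}_n$ or $\mathrm{D}_n$ with its usual numbering. Following \cite{tran2}, put $\delta = (1, \ldots, 1)$ in types $\mathrm{A}_n$ and $\mathrm{D}_n$, $\delta = (2, \ldots, 2, 1)$ in type $\mathrm{B}_n$, and $\delta = (1, \ldots, 1, 2)$ in type $\mathrm{C}_n$. Fix a positive integer $\kappa$, and set
\[
D_i = \kappa\delta_i, \qquad v = q^{\kappa/2}, \qquad \delta_{ij} = \max(\delta_i, \delta_j).
\]
The acyclic exchange matrices $B = (b_{ij})$ of the given type correspond to the orientations $Q(B)$ of the diagram. An arrow $i \to j$ means that
\[
\delta_j b_{ji} = -\delta_i b_{ij} = \delta_{ij},
\]
and all other entries are $0$. Mutation at a sink $k$ reverses the arrows at $k$.

Let $\Phi_+ \subset \ZZ^n$ be the set of positive roots, written in the basis of simple roots. All their coordinates are at most $2$. The simple reflection $\sigma_k$ changes only the $k$th coordinate of $\dd$, replacing it by $-d_k + \sum_j |b_{kj}|d_j$, and it permutes $\Phi_+ - \{\ee_k\}$.

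Let $B^0$ be one of these matrices. Denominator vectors give a bijection from the non-initial cluster variables to $\Phi_+$ \cite{ca2, yangzel}: the variable labeled by $\dd$ is the one in which the least exponent of $x_i$ is $-d_i$ for each $i \in [1,n]$. Quantization preserves the exchange graph \cite[Theorem 6.1]{quantum}, and as in \cite{tran2} the quantum cluster variables carry the same labels. We write $F_{\dd}$, $F^{cl}_{\dd}$ and $\gg_{\dd}$ accordingly.

\begin{definition}[\cite{tran2}] \label{def:tran}
Let $\dd \in \Phi_+$ and $0 \leq \aa \leq \dd$. Denote by $S$ the full subquiver on the vertices $i$ with $(d_i,a_i) = (2,1)$. An arrow $i \to j$ is \emph{acceptable} if $a_i - a_j \leq [d_i - d_j]_+$. It is \emph{critical} if $i \in S$ and $(d_j,a_j) = (1,0)$, or if $j \in S$ and $(d_i,a_i) = (1,1)$. Let $\nu(C)$ count the critical arrows that meet a component $C$ of $S$, and let $\phi_{\dd}(\aa)$ count the components with $\nu(C) = 0$. In type $\mathrm{B}_n$, put $\rho_{\dd}(\aa) = 1$ if $a_n = 1$ and $\phi_{\dd}(\aa) \geq 1$, and $\rho_{\dd}(\aa) = 0$ otherwise.
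\end{definition}

We abbreviate $\sum_i \delta_ig_ia_i$ to $\delta \cdot \gg \cdot \aa$.

\begin{theorem}[{\cite[Theorems 4.2 and 6.1]{tran2}}] \label{thm:main}
Let $\dd \in \Phi_+$. Let $\aa$ range over the integer vectors that satisfy the following conditions in $Q(B^0)$:
\begin{enumerate}
\item $0 \leq \aa \leq \dd$;
\item every arrow is acceptable;
\item no component of $S$ has $\nu(C) \geq 2$;
\item in type $\mathrm{C}_n$,
\begin{enumerate}
\item if $n \to n-1$, $a_n = 1$ and $d_{n-1} = 2$, then $a_{n-1} = 2$;
\item if $n-1 \to n$, $a_{n-1} \geq 1$ and $d_n = 1$, then $a_n = 1$;
\end{enumerate}
\item in type $\mathrm{B}_n$, a component $C$ of $S$ that contains $n$ has $\nu(C) = 0$.
\end{enumerate}
Then $F^{cl}_{\dd} = \sum_{\aa} 2^{\phi_{\dd}(\aa)}u_1^{a_1} \cdots u_n^{a_n}$. In types $\mathrm{A}_n$, $\mathrm{C}_n$ and $\mathrm{D}_n$,
\[
F_{\dd} = \sum_{\aa} v^{-\delta \cdot \gg_{\dd} \cdot \aa}(v + v^{-1})^{\phi_{\dd}(\aa)}Z^{\aa},
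\]
and in type $\mathrm{B}_n$,
\[
F_{\dd} = \sum_{\aa} v^{-\delta \cdot \gg_{\dd} \cdot \aa}(v + v^{-1})^{\rho_{\dd}(\aa)}(v^2 + v^{-2})^{\phi_{\dd}(\aa) - \rho_{\dd}(\aa)}Z^{\aa}.
\]
\end{theorem}

\begin{remark} \label{rem:typeB}
In \cite[Theorem 4.2]{tran2}, condition (5) is imposed only when $n-1 \in S$. It is also needed when $(d_{n-1},d_n) = (1,2)$. For instance, in type $\mathrm{B}_2$ with $1 \to 2$, mutating at $2$ and then at $1$ gives $F^{cl}_{(1,2)} = (1+u_2)^2 + u_1u_2^2$. There is no term $u_1u_2$, although $\aa = (1,1)$ satisfies (1)--(3). The statement of \cite[Theorem 6.1]{tran2} refers to the actual coefficients of $F^{cl}_{\dd}$, so it is unaffected and follows from Theorem \ref{thm:main}.
\end{remark}

The proof occupies the four subsections below. In the first three, $B$ is any acyclic exchange matrix of the given type.

\subsection{A uniform description of the coefficients}

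\begin{definition} \label{def:blocks}
Let $\dd \in \Phi_+$ and $0 \leq \aa \leq \dd$. Cut $Q(B)$ at every vertex outside $S$, and call the pieces \emph{blocks}. Thus a block is either a component of $S$ together with all arrows that meet it, or a single arrow with no end in $S$. Vertices outside $S$ belong to no block. The \emph{value} of a block $K$ is its share of the Euler form $\langle \aa, \dd - \aa \rangle$, namely
\[
\chi(K) = \sum_{i \in K} \delta_i\, a_i(d_i - a_i) - \sum_{(i \to j) \in K} \delta_{ij}\, a_i(d_j - a_j).
\]
Define
\[
c^B_{\dd}(\aa) = \prod_{K} w(\chi(K)), \qquad \text{where} \quad
w(r) = \begin{cases} v^r + v^{-r} & \text{if } r > 0, \\ 1 & \text{if } r = 0, \\ 0 & \text{if } r < 0. \end{cases}
\]
If $0 \leq \aa \leq \dd$ fails, put $c^B_{\dd}(\aa) = 0$.
\end{definition}

\begin{example}
Take type $\mathrm{B}_4$ with the quiver $1 \to 2 \leftarrow 3 \to 4$ and $\dd = (1,2,2,2)$, as in the examples of \cite{tran2}. For $\aa = (0,1,0,1)$ there are two blocks, of values $2$ and $1$, so $c^B_{\dd}(\aa) = (v^2 + v^{-2})(v + v^{-1})$. For $\aa = (1,1,1,1)$ there is one block, of value $5 - 6$, so $c^B_{\dd}(\aa) = 0$.
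\end{example}

Blocks and their values make sense for any full subquiver of $Q(B)$. We use two of their properties. The first is \emph{duality}: they do not change if all arrows are reversed and $\aa$ is replaced by $\dd - \aa$. The second is the bound
\begin{equation} \label{eq:bound}
\chi(K) \leq \delta_j \qquad \text{for every vertex } j \in K.
\end{equation}
To see it, pair each vertex $i \neq j$ of $K$ with the first edge on the path from $i$ to $j$. The vertex contributes $\delta_i$, and the edge, which has both ends in $S$, contributes at most $-\delta_i$. The unpaired arrows contribute at most $0$.

\subsection{Reflection at a sink}

\begin{lemma} \label{lemma:sink}
Let $k$ be a sink of $Q(B)$ and let $\dd \in \Phi_+ - \{\ee_k\}$. Put $B' = \mu_k(B)$ and $\dd' = \sigma_k\dd$. Fix $0 \leq \aa \leq \dd$ with $a_k = 0$, let $\ell = d_k - \sum_j b_{kj}a_j$, and for $t \geq 0$ set
\[
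P_t = c^B_{\dd}\bigl(\aa + (d_k - t)\ee_k\bigr), \qquad P'_t = c^{B'}_{\dd'}(\aa + t\ee_k).
\]
\begin{enumerate}
\item If $\ell = 0$, then $P_t = P'_t$ for all $t$.
\item If $\ell > 0$, then $P_t = \binom{\ell}{t}_k P'_0$ for all $t$, and $P'_t = 0$ for $t \geq 1$.
\item If $\ell < 0$, then $P'_t = \binom{-\ell}{t}_k P_0$ for all $t$, and $P_t = 0$ for $t \geq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s = \sum_j b_{kj}a_j$ and $s' = \sum_j b_{kj}(d_j - a_j)$. These are sums of nonnegative terms, and $d_k = s + \ell$, $d'_k = s' - \ell$.

Delete $k$ and its arrows, and consider the blocks of the remaining quiver. For a neighbor $j$ of $k$, let $f_j$ be the value of the block containing $j$ if $j \in S$, and let $f_j = 0$ otherwise. Since $Q(B)$ is a tree, no block contains two neighbors of $k$. Let $R$ be the product of $w(\chi(K))$ over the blocks that contain none, and let $f = \sum_j f_j$. From \eqref{eq:bound} and $\delta_j \leq \delta_{jk} = \delta_kb_{kj}$ we get
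\begin{equation} \label{eq:f}
f_j \leq \delta_kb_{kj}a_j, \qquad f \leq \delta_k s.
\end{equation}
We claim that
\begin{equation} \label{eq:P}
P_0 = R\prod_j w(f_j), \qquad P_t = R\, w\bigl(f + \delta_k t(\ell - t)\bigr) \quad (t \geq 1).
\end{equation}

Restore the vertex $k$, with coordinate $d_k - t$. The blocks counted in $R$ are unchanged. The vertex $k$ contributes $\delta_k(d_k - t)t$ and the arrow $j \to k$ contributes $-\delta_kb_{kj}a_jt$, for a total of $\delta_k t(\ell - t)$.
\begin{itemize}
\item If $0 < t < d_k$, then $k \in S$. The vertex $k$, its arrows and the blocks of its neighbors form one block, of value $f + \delta_k t(\ell - t)$.
\item If $t = 0$ or $t = d_k$, then $k \notin S$. The arrows $j \to k$ lie in separate blocks, of values $f_j - \delta_kb_{kj}a_jt$. This gives $P_0$. For $t = d_k \geq 1$ these values are nonpositive by \eqref{eq:f}, and we use $w(r)w(r') = w(r + r')$ for $r, r' \leq 0$.
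\item If $t > d_k$, then $P_t = 0$. Also $t - \ell > s$, so $f + \delta_k t(\ell - t) < 0$ by \eqref{eq:f}.
\end{itemize}
This proves \eqref{eq:P}.

The vertex $k$ is also a sink of the quiver opposite to $Q(B')$. By duality, the same argument therefore computes $P'_t$. It involves the same $R$ and $f_j$, with $d_j - a_j$, $s'$, $d'_k$, $-\ell$ in place of $a_j$, $s$, $d_k$, $\ell$. Hence
\begin{equation} \label{eq:P'}
P'_0 = P_0, \qquad P'_t = R\, w\bigl(f - \delta_k t(\ell + t)\bigr) \quad (t \geq 1).
\end{equation}
Part (1) follows at once. Parts (2) and (3) are exchanged by duality, so it remains to prove (2).

Let $\ell > 0$. Since $s + \ell = d_k \leq 2$, we have $s \leq 1$. Thus $f \leq \delta_k$, and \eqref{eq:P'} gives $P'_t = 0$ for $t \geq 1$. Moreover, at most one $f_j$ is nonzero, so $P_0 = R\,w(f)$. If $\ell = 1$, then \eqref{eq:P} gives $P_1 = P_0$ and $P_t = 0$ for $t \geq 2$. If $\ell = 2$, then $s = 0$ and every $f_j$ vanishes, so
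\[
(P_0, P_1, P_2) = R \cdot (1,\ v^{\delta_k} + v^{-\delta_k},\ 1)
\]
and $P_t = 0$ for $t \geq 3$. As $v^{\delta_k} = q^{D_k/2}$, in both cases $P_t = \binom{\ell}{t}_k P_0$.
\end{proof}

\subsection{Expansion of cluster variables}

\begin{proposition} \label{prop:expansion}
Let $(M, \tilde{B})$ be a quantum seed with principal part $B$ and with $D$ as above, and let $\dd \in \Phi_+$. There is a vector $\tilde{\gg} = (g_1, \ldots, g_m) \in \ZZ^m$ with
\begin{equation} \label{eq:g}
g_i = -d_i + \sum_{j \in [1,n]} [-b_{ij}]_+d_j \qquad (i \in [1,n])
\end{equation}
such that the following element is a cluster variable:
\begin{equation} \label{eq:X}
X = \sum_{\aa} c^B_{\dd}(\aa)\, M(\tilde{\gg} + \tilde{B}\aa).
\end{equation}
\end{proposition}

\begin{proof}
Some sequence of reflections at successive sinks takes $\dd$ through positive roots to a simple root. We recall the argument of \cite{bgp}. List the vertices as $k_1, \ldots, k_n$ so that all arrows point to earlier vertices. When we mutate along this list, repeated periodically, each mutation is at a sink. The Coxeter element $\gamma = \sigma_{k_n} \cdots \sigma_{k_1}$ has finite order and no nonzero fixed vector. So the $\gamma$-orbit of $\dd$ sums to zero, and the reflections eventually make $\dd$ negative. Just before this first happens, the root is simple.

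We induct on the length of such a sequence, for all seeds at once. If $\dd = \ee_k$, then $c^B_{\dd}(0) = c^B_{\dd}(\ee_k) = 1$. Taking $\tilde{\gg} = -\ee_k + \sum_i [-b_{ik}]_+\ee_i = E\ee_k - \bb^k$, we get $X = M'(\ee_k)$ by \eqref{eq:mut}.

Otherwise, let $k$ be the first sink of the sequence, $(M', \tilde{B}') = \mu_k(M, \tilde{B})$ and $\dd' = \sigma_k\dd$. By induction there is a cluster variable
\[
X' = \sum_{\aa} c^{B'}_{\dd'}(\aa)\, M'(\tilde{\gg}' + \tilde{B}'\aa),
\]
where $\tilde{\gg}'$ satisfies \eqref{eq:g} for $B'$ and $\dd'$. Since $k$ is a source of $Q(B')$, this means
\[
g'_k = d_k, \qquad g'_i = -d_i + \sum_{j \neq k} [-b_{ij}]_+d_j \quad (i \in [1,n],\ i \neq k).
\]
Set $\tilde{\gg} = E\tilde{\gg}' - d_k\bb^k$. We have $b_{ik} \leq 0$ for $i \in [1,n]$, so on the first $n$ coordinates $E$ only changes the sign of the $k$th. Therefore $\tilde{\gg}$ satisfies \eqref{eq:g}. We show that $X = X'$.

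The $k$th column of $\tilde{B}'$ is $-\bb^k$. For $j \neq k$ its $j$th column is $E\bb^j$, because $b_{kj} \geq 0$. Fix $0 \leq \aa \leq \dd$ with $a_k = 0$, and put $\hh = \tilde{\gg}' + \tilde{B}'\aa$. Then
\[
E\hh = \tilde{\gg} + \tilde{B}(\aa + d_k\ee_k), \qquad h_k = d_k - \sum_j b_{kj}a_j = \ell.
\]
In the notation of Lemma \ref{lemma:sink}, the terms of $X$ and of $X'$ indexed by $\aa + \ZZ\ee_k$ thus add up to
\[
\sum_{t \geq 0} P_t\, M(E\hh - t\bb^k) \qquad \text{and} \qquad \sum_{t \geq 0} P'_t\, M'(\hh - t\bb^k),
\]
respectively. If $\ell > 0$, these sums are equal by the lemma and \eqref{eq:mut}. If $\ell < 0$, they are equal by the lemma and \eqref{eq:mut-back}. If $\ell = 0$, they agree term by term, since $P_t = P'_t$ and \eqref{eq:mut} gives $M'(\hh - t\bb^k) = M(E\hh - t\bb^k)$. Summing over $\aa$ yields $X = X'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

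Apply Proposition \ref{prop:expansion} to $(M_0, \tilde{B}^0)$, and write $c = c^{B^0}_{\dd}$. Let $x$ be the specialization of $X$ at $q^{1/2} = 1$. Distinct $\aa$ give distinct monomials in $x$, and no nonzero $c(\aa)$ specializes to $0$.

For $i \in [1,n]$, the exponent of $x_i$ in the term indexed by $\aa$ is
\[
-d_i + \sum_j \bigl([b^0_{ij}]_+a_j + [-b^0_{ij}]_+(d_j - a_j)\bigr) \geq -d_i.
\]
Equality holds if $a_j = d_j$ for the vertices $j$ reachable from $i$ by a directed path, and $a_j = 0$ for the others. For this $\aa$ every block is an arrow of value $0$, so $c(\aa) = 1$. Hence $x$ has denominator vector $\dd$.

Since $c(0) = 1$, the least exponent of $x_{n+i}$ in $x$ is $g_{n+i}$, and by \eqref{eq:def-F} it is $0$. Comparing with \eqref{eq:def-F} again gives $\tilde{\gg} = \gg_{\dd}$ and identifies $F^{cl}_{\dd}$. By \eqref{eq:frame}, we have $M_0(\tilde{B}^0\aa)M_0(\gg_{\dd}) = v^{\delta \cdot \gg_{\dd} \cdot \aa}M_0(\gg_{\dd} + \tilde{B}^0\aa)$. So \eqref{eq:def-qF} and \eqref{eq:X} give
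\begin{equation} \label{eq:uniform}
F^{cl}_{\dd} = \sum_{\aa} c(\aa)|_{v=1}\, u_1^{a_1} \cdots u_n^{a_n}, \qquad
F_{\dd} = \sum_{\aa} v^{-\delta \cdot \gg_{\dd} \cdot \aa}\, c(\aa)\, Z^{\aa}.
\end{equation}

It remains to express $c(\aa)$, for $0 \leq \aa \leq \dd$, in the terms of Definition \ref{def:tran}. We use two features of the positive roots: in type $\mathrm{C}_n$ we have $d_n \leq 1$, and in type $\mathrm{B}_n$ we have $d_n = 2$ as soon as some $d_i = 2$.

An arrow $i \to j$ is acceptable exactly when $a_i + (d_j - a_j) \leq \max(d_i,d_j)$. Put $\tau = a_i(d_j - a_j)$. An arrow with no end in $S$ is then acceptable exactly when $\tau = 0$, so its block contributes the factor $1$ if it is acceptable and $0$ if not. An arrow with both ends in $S$ is acceptable. An arrow with exactly one end in $S$ is acceptable and not critical if $\tau = 0$, acceptable and critical if $\tau = 1$, and not acceptable if $\tau = 2$.

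Let $C$ be a component of $S$, and let $\delta_C = \min_{i \in C}\delta_i$. The vertices of $C$ and the $|C| - 1$ arrows between them contribute $\delta_C$ to the value of its block. This is clear if $\delta$ is constant on $C$. Otherwise the type is $\mathrm{B}_n$ and $n \in C$, and the contribution is $(2|C| - 1) - 2(|C| - 1) = 1$. Each other arrow of the block contributes $-\delta_C\tau$, with two exceptions where it contributes $-2\delta_C\tau$: in type $\mathrm{C}_n$ when it joins $n-1$ and $n$, and in type $\mathrm{B}_n$ when $n \in C$.

It follows that $c(\aa) \neq 0$ if and only if conditions (2) and (3) hold and no exceptional arrow is critical. In type $\mathrm{B}_n$ the last requirement is (5). In type $\mathrm{C}_n$ it is (4), because an acceptable arrow between $n-1$ and $n$ violates (4) exactly when it is critical. Under these conditions the block of $C$ has value $\delta_C(1 - \nu(C))$, so
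\[
c(\aa) = \prod_{C \,:\, \nu(C) = 0} \bigl(v^{\delta_C} + v^{-\delta_C}\bigr).
\]
This product has $\phi_{\dd}(\aa)$ factors. In types $\mathrm{A}_n$, $\mathrm{C}_n$ and $\mathrm{D}_n$, every $\delta_C$ is $1$. In type $\mathrm{B}_n$, we have $\delta_C = 1$ if $n \in C$ and $\delta_C = 2$ otherwise. If $n \in S$, then its component occurs in the product by (5), and $\rho_{\dd}(\aa) = 1$. Conversely, if $\rho_{\dd}(\aa) = 1$, then $S$ is nonempty, so $d_n = 2$ and $n \in S$. Substituting into \eqref{eq:uniform} proves the theorem. \qed

\end{document}
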